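\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
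\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Cubic fourfolds and $3\times3$ matrices]{Cubic fourfolds with birational Fano varieties of lines via $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke, Frei and Marquand found three families of pairs of non-isomorphic cubic fourfolds that are birational, are Fourier--Mukai partners, and have birational Fano varieties of lines. We give a direct proof of their result. The birational maps come from the linear algebra of $3\times3$ matrices, and the equivalences of Kuznetsov components are built from the equations of the cubics. The proof does not use Gushel--Mukai fourfolds, EPW sextics, or a derived Torelli theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $X'$ be smooth complex cubic fourfolds, with Fano varieties of lines $F$ and $F'$. Short of being isomorphic, they can be related in the following ways:
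\begin{enumerate}
\item[(\textbf{BE})] $X$ and $X'$ are birational;
\item[(\textbf{FM})] the Kuznetsov components $\calA_X$ and $\calA_{X'}$ are equivalent;
\item[(\textbf{BF})] $F$ and $F'$ are birational.
\end{enumerate}
Huybrechts conjectured that (\textbf{FM}) implies (\textbf{BE}) \cite[Conjecture 7.3.21]{Huy23}, and Brooke, Frei and Marquand conjectured that (\textbf{BF}) does too. Their main result supports both conjectures. The families in it are recalled in Section~\ref{subsec:special}.

\begin{theorem}[{\cite[Theorems 3.1, 4.1 and 5.1]{BFM}}]\label{thm:main}
Let $X$ be a very general member of $\calC_{nonsyz}$, $\calC_{20}$ or $\calC_{M_1}$. Then the same family contains a cubic $X'\not\cong X$ for which \textup{(\textbf{BE})}, \textup{(\textbf{FM})} and \textup{(\textbf{BF})} hold. Moreover, $F\cong F'$ in the case of $\calC_{20}$, and $F\not\cong F'$ in the other two cases.
\end{theorem}

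For $\calC_{nonsyz}$ and $\calC_{M_1}$, the original proof passes through Gushel--Mukai fourfolds and double EPW sextics. It draws on the classification of birational models of $F$ in \cite{BFMQ}, on theorems of Debarre--Kuznetsov \cite{DK} and Kuznetsov--Perry \cite{KP18,KP23}, and on isometry groups computed by machine. B\"ohning, von Bothmer and Marquand \cite{BBM} later identified the non-syzygetic partner as a Gale dual and made the map $F\dashrightarrow F'$ explicit, but they obtain (\textbf{BE}) and (\textbf{FM}) from the same results on Gushel--Mukai fourfolds. For $\calC_{20}$, the properties (\textbf{BE}) and (\textbf{FM}) are due to Fan and Lai \cite{FL}, who use the derived Torelli theorem of \cite{Huy17}. See \cite{GZ} for recent work on derived Torelli.

We prove Theorem~\ref{thm:main} without these results. The birational maps come from two observations.
\begin{itemize}
\item A non-syzygetic cubic and its partner are sections of one cubic in $\bC^{12}$ by orthogonal subspaces $W$ and $W^\perp$. Triangular matrices give six-dimensional subspaces $B$ such that $B$ and $B^\perp$ both lie in this cubic. The equality $\dim W\cap B=\dim W^\perp\cap B^\perp$ matches points with points and lines with lines.
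\item The other two families are a single construction. The cubics are $\beta(x,x^\#)=0$ and $\beta(x^\#,x)=0$, where $x^\#$ is the adjugate and $\beta$ is a bilinear form on a six-dimensional space of matrices.
\end{itemize}
Property (\textbf{FM}) follows from one wall-crossing for $\calC_{nonsyz}$, from mutating six exceptional objects for $\calC_{20}$, and from a linear substitution in a quadratic form for $\calC_{M_1}$. In all three cases, $X\not\cong X'$ because $X'$ can become singular while $X$ stays smooth. We do not revisit the separate counterexample in discriminant $546$ given in \cite[Section 6]{BFM}.

Several ideas are borrowed. The Gale dual equations are from \cite{BBM}. The Cremona transformation is from \cite{FL}; its degeneration to $\calC_{M_1}$ and the use of residual lines are from \cite{BFM}; and viewing such transformations as adjugation follows \cite{PR}. The mutations are modeled on \cite{Kuz}, and quadric bundles with a common twisted K3 surface are also used in \cite{JMM}. The wall-crossing applies the window method of \cite{Seg,HL,BFK}, in the non-abelian form of \cite{ADS,RS} and in the spirit of \cite{FK}, together with a duality for local cohomology of the kind studied in \cite{Yeu}.

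\subsection*{Outline}
Section~\ref{sec:prelims} collects the general results that we quote. Sections~\ref{sec:nonsyz}, \ref{sec:20} and~\ref{sec:M1} treat $\calC_{nonsyz}$, $\calC_{20}$ and $\calC_{M_1}$, respectively.

\section{Preliminaries}\label{sec:prelims}

\subsection{Special cubic fourfolds}\label{subsec:special}
Write $A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$, and let $\eta$ be the square of the hyperplane class. The general member of
\begin{itemize}
\item $\calC_{nonsyz}$ contains cubic scrolls $T_1,T_2$ with $T_1\cdot T_2=1$;
\item $\calC_{20}$ contains a Veronese surface $V$;
\item $\calC_{M_1}$ contains a plane $P$ and a cubic scroll $T$ meeting in one reduced point \cite[Theorem 1.1]{BBA}.
\end{itemize}
For a very general member, $A(X)$ has a basis consisting of $\eta$ and these surfaces, with Gram matrix
\[
\begin{pmatrix}3&3&3\\3&7&1\\3&1&7\end{pmatrix},\qquad
\begin{pmatrix}3&4\\4&12\end{pmatrix},\qquad
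\begin{pmatrix}3&1&3\\1&3&1\\3&1&7\end{pmatrix},
\]
respectively. Up to closure, each family is the locus where $A(X)$ contains this lattice primitively. These loci are irreducible, of codimensions $2$, $1$ and $2$ in moduli \cite[Theorem 5.2]{YY}.

In each case we will parametrize pairs $(X,X')$ by an irreducible variety, so that both $X$ and $X'$ dominate the family. It then suffices to prove the theorem for a very general value of the parameter. The following lemma will tell the two cubics apart.

\begin{lemma}\label{lem:noniso}
Let $(X,X')$ be a pair of cubics in $\bP^5$ varying over an irreducible base. Suppose that over some irreducible subvariety, $X'$ is always singular, $X$ is sometimes smooth, and $X'$ is sometimes given by $x_1x_2x_3-y_1y_2y_3$ or by the determinant of a generic symmetric $3\times3$ matrix. Then the general $X$ and $X'$ are not projectively equivalent.
\end{lemma}

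\begin{proof}
The automorphism groups of the two named cubics act irreducibly on $\bC^6$, whereas that of an unstable hypersurface lies in a proper parabolic subgroup \cite{Kem}. So both are semistable. Hence at some point of the subvariety, the equation $f$ of $X$ is smooth and the equation $f'$ of $X'$ is singular and semistable. Choose a homogeneous $\SL_6$-invariant $I$ of positive degree with $I(f')\neq0$, and let $\Delta$ be the discriminant. Replace them by powers of equal degree. The closed condition $I(f)\Delta(f')=I(f')\Delta(f)$ holds for projectively equivalent cubics, and fails at our point.
\end{proof}

\subsection{Fano varieties of lines}
The variety $F$ is a hyperk\"ahler fourfold of K3$^{[2]}$ type, and its general point is a line missing any given surface in $X$. By \cite{BD}, the Abel--Jacobi map $\alpha\colon H^4(X,\bZ)\to H^2(F,\bZ)$ is an isomorphism of Hodge structures, and the Beauville--Bogomolov--Fujiki form is
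\[
\alpha(x)\cdot\alpha(y)=(x\cdot\eta)(y\cdot\eta)-x\cdot y.
\]
The Pl\"ucker class $g=\alpha(\eta)$ has square $6$ and divisibility $2$. Call $\rho\in\NS(F)$ a \emph{wall class} if $\rho^2=-2$, or if $\rho^2=-10$ and $\rho$ has divisibility $2$.

\begin{theorem}\label{thm:HK}\leavevmode
\begin{enumerate}
\item \cite{BHT,Mon} The hyperplanes orthogonal to wall classes cut the positive cone of $F$ into chambers, and the ample cone is the chamber containing $g$.
\item \cite[Theorem 1.3 and Section 9]{Mar} A Hodge isometry $H^2(F',\bZ)\to H^2(F,\bZ)$ taking an ample class to an ample class comes from an isomorphism.
\item \cite{BD,Voi} If $(F,g)\cong(F',g')$, then $X\cong X'$.
\end{enumerate}
\end{theorem}

\subsection{Matrix factorizations}\label{subsec:MF}
This material is needed only in Section~\ref{subsec:wall}. Let a reductive group $\Gamma$ act on a smooth quasi-affine variety $U$, and let $w$ be a nonzero semi-invariant function with character $\chi$. Write $\MF(U,w)$ for the idempotent-complete derived category of $\Gamma$-equivariant matrix factorizations of $w$. Suppose $w=\langle\sigma,\tau\rangle$ for a section $\sigma$ of a bundle $\calE$ and a \emph{cosection} $\tau$ of $\calE^\vee\otimes\chi$. Then $(\bigwedge^\bullet\calE,\ \sigma\wedge{}+\iota_\tau)$ is the associated \emph{Koszul factorization}. We use three standard facts.
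\begin{enumerate}
\item[(MF1)] Morphisms between factorizations by vector bundles are the invariant hypercohomology of their $\mathcal{H}om$ complex. This complex is exact off the critical locus of $w$. For a Koszul factorization it is also exact off $\{\sigma=0\}$. So restricting to an open set containing either locus does not change the morphisms \cite{Seg,Shi}.
\item[(MF2)] (Kn\"orrer periodicity \cite[Theorem 1.2]{Hir}.) If $\sigma$ is a regular section of $\calE$ with smooth connected zero locus $Z$ and $w|_Z\ne0$, then
\[
\MF(Z,w|_Z)\simeq\MF\big(\mathrm{Tot}(\calE^\vee\otimes\chi),\,w+\langle\sigma,\cdot\rangle\big).
\]
In particular, one may add to $w$ a nondegenerate pairing $[u,v]$ in new variables. The equivalence then tensors with the Koszul factorization of $[u,v]$.
\item[(MF3)] If $X=\{f=0\}$ is smooth and $\Gamma=\Gm$ acts by scaling, then $\MF(\bC^6,f)\simeq\calA_X$ \cite{Orl}. Let $\mathbf k$ be a Koszul factorization whose section is the tuple of coordinates. Any three consecutive twists $\mathbf k(i)$ generate this category as a thick subcategory \cite[Proposition A.2]{KMV}.
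\end{enumerate}
Finally, a fully faithful exact functor $\calA_{X'}\to\calA_X$ is an equivalence. Indeed, its image is admissible \cite{BK}, and $\calA_X$ has no nontrivial semiorthogonal decomposition \cite[Chapter 7]{Huy23}.

\section{Cubics containing a non-syzygetic pair of cubic scrolls}\label{sec:nonsyz}

Let $\bE=\Mat_3\oplus\bC^3$. For $x=(M,t)$ and $x'=(M',t')$ in $\bE$, put
\[
N(x)=\det M-t_1t_2t_3,\qquad \langle x,x'\rangle=\tr(M'M)-t\cdot t'.
\]
We write $m_i$ for the columns of $M$ and $m_i'$ for the rows of $M'$, so that $\tr(M'M)=\sum m_i'\cdot m_i$. For $W\in\Gr(6,\bE)$, let $X\subset\bP(W)$ and $X'\subset\bP(W^\perp)$ be the cubics defined by $N$. We prove:

\begin{theorem}\label{thm:nonsyz}
For very general $W$, the cubics $X$ and $X'$ are non-isomorphic very general members of $\calC_{nonsyz}$. They satisfy \textup{(\textbf{BE})}, \textup{(\textbf{FM})} and \textup{(\textbf{BF})}, and $F\not\cong F'$.
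\end{theorem}

\subsection{Geometry}

\begin{lemma}\label{lem:nonsyzfamily}
For general $W$, the cubics $X$ and $X'$ are smooth and not isomorphic. Each of them dominates $\calC_{nonsyz}$.
\end{lemma}

\begin{proof}
The cubic $N$ is singular at $x_0=(\diag(0,0,1),(0,0,1))$, so $X'$ is singular whenever $W\subset x_0^\perp$. On $x_0^\perp\cong\bC^{11}$ we have $N=\det M-t_1t_2M_{33}$. At a singular point of this restriction, one of the following holds:
\begin{itemize}
\item $M$ is supported on the upper left $2\times2$ block, whose determinant is $t_1t_2\ne0$;
\item $M$ has rank at most $1$, and $t_1t_2=t_1M_{33}=t_2M_{33}=0$.
\end{itemize}
Both loci have dimension $5$. By Bertini's theorem, $X$ is smooth for general $W\subset x_0^\perp$. One choice of $W\subset x_0^\perp$ has $W^\perp=\{M'\text{ diagonal}\}$, on which $N=x_1x_2x_3-y_1y_2y_3$. Lemma~\ref{lem:noniso} and the symmetry $W\leftrightarrow W^\perp$ give the first claim.

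The second claim follows from \cite[Proposition 2.2]{BBM}, but here is a short proof. For general $W$, the scrolls $\{t_1=m_1\times m_2=0\}$ and $\{t_2=m_1\times m_3=0\}$ in $X$ meet in the reduced point $\{t_1=t_2=m_1=0\}$, because $M$ has rank at least $2$ on $\{t_1=t_2=0\}\cong\bP^3$. So $X\in\calC_{nonsyz}$.

The partial derivatives of $N$ cut out the product of the cone over $\bP^2\times\bP^2$ with the three coordinate axes. This is a Cohen--Macaulay cone of dimension $6$ with $h$-polynomial $(1+4s+s^2)(1+2s)$. It meets $W$ only at $0$, since $X$ is smooth. Hence the restricted partials generate a subspace of codimension $2$ in the space of cubic forms on $W$. That subspace is the image of the differential of $\iota\mapsto N\circ\iota$ at the inclusion $\iota\colon W\to\bE$. So the cubics $X$ fill out a locus of codimension at most $2$ in moduli.
\end{proof}

\begin{proposition}\label{prop:nonsyzbir}
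For general $W$, both \textup{(\textbf{BE})} and \textup{(\textbf{BF})} hold.
\end{proposition}

\begin{proof}
For $g_1,g_2\in\SL_3$, consider the six-dimensional subspace
\[
B(g_1,g_2)=\big\{\big(g_1Rg_2^{-1},(R_{11},R_{22},R_{33})\big):R\text{ upper triangular}\big\}\subset\{N=0\}.
\]
Giving such a subspace $B$ amounts to giving the \emph{source flag} defined by $g_2$, the \emph{target flag} defined by $g_1$, and the isomorphisms between their graded pieces induced by $g_1g_2^{-1}$. Since $\tr(R'R)=\sum R_{ii}'R_{ii}$, we have $B(g_1,g_2)^\perp=B(g_2,g_1)$. Since $W^\perp\cap B^\perp=(W+B)^\perp$, we have
\[
\dim W\cap B=\dim W^\perp\cap B^\perp.
\]

Call a point of $\{N=0\}\subset\bP(\bE)$ \emph{good} if $\det M\neq0$. Call a line in it \emph{good} if $t_1,t_2,t_3$ vanish at three distinct points of the line.
\begin{enumerate}
\item[(a)] \emph{A good point lies in exactly one $B$ with given source flag, and in exactly one with given target flag.} For existence, solve $M=g_1\diag(t)g_2^{-1}$ for $g_1$ or for $g_2$. For uniqueness, note that $M$ carries one flag to the other, and that the $i$th isomorphism is induced by $M/t_i$.
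\item[(b)] \emph{A good line lies in exactly one $B$.} The pencil $M$ has three distinct singular members, so it can be diagonalized as $g_1\diag(t)g_2^{-1}$. Conversely, the $i$th step of the source flag must be spanned by the kernels of $M$ at the points $t_1=0,\dots,t_i=0$, and then (a) determines $B$.
\end{enumerate}

For $k=1,2$, let $I_k$ be the set of pairs $(W,B)$ for which $W\cap B$ and $W^\perp\cap B^\perp$ are $k$-dimensional and good. When $k=1$, we also fix the source flag of $B$, and hence the target flag of $B^\perp$. The set $I_k$ is nonempty, because any $k$-dimensional subspaces $U\subset B$ and $U'\subset B^\perp$ occur: take $W/U$ to be a complement to $B/U$ in $U'^\perp/U$.

By (a) and (b), $I_k$ is an open subset of the irreducible variety of pairs consisting of a good point (respectively line) and a subspace $W$ containing it. This variety dominates $\Gr(6,\bE)$; for lines, use that the general line on $X$ misses the surfaces $t_i=t_j=0$. The same holds with $W^\perp$ in place of $W$. So for general $W$, the fiber of $I_1$ is a dense open subset of both $X$ and $X'$, and the fiber of $I_2$ is a dense open subset of both $F$ and $F'$.
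\end{proof}

\subsection{Kuznetsov components}\label{subsec:wall}
We write down a function $w$ that reduces to the equation of $X$ on one open set and to the equation of $X'$ on another, and then transport matrix factorizations between the two.

Let $W$ be general, so that $(m_1,m_2)$ are coordinates on $W$ and $(m_3',t')$ are coordinates on $W^\perp$. Let $Y\cong\bC^{17}$ have coordinates
\[
a=(a_1\,|\,a_2)\in\Mat_{2\times2},\quad b=(b_1\,|\,b_2)\in\Mat_{3\times2},\quad e_1,e_2,l_1,l_2,s_1,s_2,z\in\bC.
\]
Define maps $x\colon Y\to W$ and $x'\colon Y\to W^\perp$ by
\[
(m_1\,|\,m_2)=ba,\qquad m_3'=b_1\times b_2,\qquad t'=(s_1,s_2,l_1l_2).
\]
Since $\langle x,x'\rangle=0$, the following two formulas define the same function:
\begin{align}
w&=z(\det a-e_1e_2)+m_3\cdot(b_1\times b_2)-t_3l_1l_2+\sum_{i=1,2}s_i(e_il_i-t_i),\label{eq:w1}\\
w&=z(\det a-e_1e_2)-\sum_{i=1,2}\big(m_i'\cdot ba_i-t_i'l_ie_i\big).\label{eq:w2}
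\end{align}
Let $\Gamma=\{(\gamma,\epsilon_1,\epsilon_2,\lambda)\in\GL_2\times\Gm^3:\det\gamma=\epsilon_1\epsilon_2\}$ and $\delta=\det\gamma$. This group acts on $Y$ by
\[
(a,\,b,\,e_i,\,l_i,\,s_i,\,z)\mapsto(\gamma a,\ \lambda b\gamma^{-1},\ \epsilon_ie_i,\ \lambda\epsilon_i^{-1}l_i,\ \lambda^2\delta^{-1}s_i,\ \lambda^3\delta^{-2}z).
\]
It scales $x$ by $\lambda$, scales $x'$ by $\lambda'=\lambda^2/\delta$, and scales $w$ by $\chi=\lambda\lambda'$.

Put $G=\ker\chi$, so that $\Gamma\cong G\times\Gm$. The group $G$ is generated by $G_0=\{\lambda=\delta=1\}=\SL_2\times\Gm$ and the central subgroup $(\tau^{-3},\tau^{-3},\tau^{-3},\tau^{-2})$. The latter defines a grading:
\[
\deg a=\deg e_i=-3,\qquad \deg b=\deg l_i=1,\qquad \deg s_i=2,\qquad \deg z=6.
\]
The seventeen degrees sum to zero. The ring $R=\bC[Y]^{G_0}$ is generated by the coordinates of $(x',z)$, which have positive degree, and those of $(ba,\det a,e_1l_1,e_2l_2,e_1e_2)$, which have negative degree. Let $Y_+$ and $Y_-$ be the open sets where the first and second tuple, respectively, is nonzero.

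An irreducible representation of $G$ is determined by its \emph{type} $(n,k,j)$. Here $n$ is its degree, $k$ is its highest weight for $\SL_2$, and $\Gm\subset G_0$ acts by $\epsilon_1^j$. The only constraint is $n\equiv k+j\bmod2$. We assign types to functions so that the entries of an equivariant map from $Y$ to a representation have the type of that representation. Let $L_n$ and $S_n$ be the equivariant bundles on $Y$ of types $(n,0,j)$ and $(n,1,j)$, with $j\in\{0,1\}$ fixed by parity. Our window is
\[
\calT=\bigoplus_{n=0}^{14}L_n\oplus\bigoplus_{n=1}^{13}S_n.
\]

\begin{lemma}\label{lem:window}\leavevmode
\begin{enumerate}
\item If $\calE$ is $L_n$ with $n\ge0$ or $S_n$ with $n\geq1$, then $\RHom_{Y_+}(\calT,\calE)^G=\Hom_Y(\calT,\calE)^G$.
\item $\RHom_{Y_-}(\calT,\calT)^G=\Hom_Y(\calT,\calT)^G$.
\item On $Y_+$, every $L_n$ and $S_n$ lies in the thick subcategory generated by $\calT$.
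\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_\pm^*$ for local cohomology along $Y\setminus Y_\pm$.

(1) The representations occurring in $\mathcal{H}om(\calT,\calE)$ have $n-k\ge-14$ and $|j|\le1$. So it suffices to show that all types in $H^*_+(\calO_Y)$ satisfy $n-k-|j|\le-16$. By the K\"unneth formula,
\[
H^*_+(\calO_Y)=H^*_{(b_1\times b_2)}(\bC[b])\otimes H^*_{(l_1l_2)}(\bC[l])\otimes H^*_{(s,z)}(\bC[s,z])\otimes\bC[a,e].
\]
The matrices $b$ of rank $2$ form the frame bundle of the tautological bundle $\mathcal S$ on $\Gr(2,3)$. By Bott's theorem, the Schur functor $\Sigma^{(\mu_1,\mu_2)}\mathcal S^\vee$ has higher cohomology only if $\mu_2\le-2$. So the first factor has $n-k=2\mu_2\le-4$. The second is spanned by monomials $l_1^pl_2^q$ with $\min(p,q)<0$, for which $n-|j|=2\min(p,q)\le-2$. The third has $n\le-10$. Finally, multiplying by an entry of $a$ or $e$ lowers $n$ by $3$ and changes $k+|j|$ by $1$. This gives the bound.

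(2) Let $C=\Hom_Y(\calT,\calT)^{G_0}$. By (1), $H^*_+(C)$ vanishes in degree $0$, and we need the same for $H^*_-(C)$. We show that the two are dual.

The ring $R$ is the tensor product of $\bC[s,z]$ with the homogeneous coordinate rings of $\Gr(2,5)$ and $\bP^1\times\bP^1$. The module $C$ is a sum of modules of covariants with $k\le2$ and $|j|\le1$. These are maximal Cohen--Macaulay, because no twist of $\mathrm{Sym}^k\mathcal S$ on $\Gr(2,5)$ or of $\calO(j,0)$ on $\bP^1\times\bP^1$ has intermediate cohomology. Moreover, $G$ preserves the volume form of $Y$, and $Y\to\operatorname{Spec}R$ is a $G_0$-torsor outside codimension $2$. So $\omega_R\cong R$ and $\Hom_R(C,R)\cong C$ as graded modules.

Present $R$ as a quotient of the polynomial ring $A=\bC[y_+,y_-]$ on the generators above. The previous paragraph shows that $\RHom_A(C,\omega_A)\cong C$ up to a cohomological shift. The module $H^*_-(A)$ is spanned by the Laurent monomials with negative exponents in all the $y_-$ and nonnegative exponents in all the $y_+$, and $H^*_+(A)$ has the opposite description. Hence the residue pairing between $H^*_-(A)_n$ and $H^*_+(\omega_A)_{-n}$ is a perfect pairing of finite-dimensional spaces. Applying it to a finite free resolution of $C$ shows that $H^*_-(C)_0$ is dual to $H^*_+(C)_0=0$.

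(3) The maps $b$ and $b_1\times b_2$, and their transposes, give complexes
\[
S_n\to L_{n+1}^{\oplus3}\to L_{n+3},\qquad L_n\to L_{n+2}^{\oplus3}\to S_{n+3},
\]
which are short exact sequences where $b_1\times b_2\neq0$. In each complex $j$ is constant. Multiplication by $l_2$ (if $j=0$) or by $l_1$ (if $j=1$) maps it to the same complex with $n+1$ in place of $n$. Take the cone of this map, and tensor with the Koszul complex of $(s_1,s_2,z)$. The two resulting complexes are exact on $Y_+$.

The first has end terms $S_n$ and $L_{n+14}$, and the second has end terms $L_n$ and $S_{n+14}$. Their other terms are sums of bundles $L_i$ and $S_i$ with $n<i<n+14$. The first contains $S_i$ only for $i\le n+11$, and the second only for $i\ge n+3$. Let $\calT_n$ be $\calT$ with all indices raised by $n$. Modulo the common summands of $\calT_n$ and $\calT_{n+1}$, the second complex trades $L_n$ for $S_{n+14}$, and the first (at $n+1$) trades $S_{n+1}$ for $L_{n+15}$. So all the $\calT_n$ generate the same subcategory.
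\end{proof}

Let $\calW\subset\MF(Y,w)$ be the thick subcategory generated by factorizations whose components are direct summands of sums of bundles $\calT\otimes\chi^i$.

\begin{lemma}\label{lem:transport}
Both restrictions $\calW\to\MF(Y_\pm,w)$ are fully faithful. The image in $\MF(Y_+,w)$ contains every factorization $K$ on $Y$ whose components are, as $G$-bundles, sums of bundles $L_n$ and $S_n$ with $n\geq1$.
\end{lemma}

\begin{proof}
The first claim follows from (MF1) and Lemma~\ref{lem:window}(1,2). For the second, let $\Lambda=\Hom_Y(\calT,\calT)^G$, a Noetherian algebra graded by $\Gamma/G$. By Lemma~\ref{lem:window}(1,3), the components of the factorization $\Hom_Y(\calT,K)^G$ are $\Lambda$-modules of finite projective dimension, and $-\otimes_\Lambda^{\mathbf L}\calT$ takes them back to the components of $K$ on $Y_+$. Every factorization over $\Lambda$ is a quotient of a contractible one with free components. So for large $r$ there is an exact sequence
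\[
0\to P_r\to P_{r-1}\to\dots\to P_0\to\Hom_Y(\calT,K)^G\to0
\]
in which all $P_i$ have finitely generated projective components and $P_0,\dots,P_{r-1}$ are contractible. Tensoring with $\calT$ gives $K\cong P_r\otimes_\Lambda\calT[r]$ on $Y_+$.
\end{proof}

\begin{proposition}\label{prop:nonsyzFM}
For general $W$, we have $\calA_X\simeq\calA_{X'}$.
\end{proposition}

\begin{proof}
By Section~\ref{subsec:MF}, it suffices to embed $\calA_{X'}$ in $\calW$ and $\calW$ in $\calA_X$.

\emph{Step 1: $\calA_{X'}$ embeds in $\calW$.} Put $u=(a_1,e_1)$, $v=(a_2,e_2)$ and $[u,v]=\det a-e_1e_2$. Then \eqref{eq:w2} reads
\[
w=z[u,v]+[u,p]+[q,v],
\]
where $p$ is linear in $(m_1',t_1')$ and $q=Qx'$ is linear in $(m_2',t_2')$, with coefficients linear in $(b,l)$. By the Cauchy--Binet formula,
\[
[q,p]=(m_1'\times m_2')\cdot(b_1\times b_2)-t_1't_2'l_1l_2=N(x').
\]
Let $K$ be the Koszul factorization on $Y$ with section $(u,x')$ and cosection $(zv+p,\,[Q\,\cdot\,,v])$, and let $K(i)$ be its twist by $\lambda'^{\,i}$. Lemma~\ref{lem:transport} applies to $K(i)$ for $i\gg0$. On $Y_+$, the equation $x'=0$ forces $z\neq0$. So by (MF1), morphisms between the $K(i)$ can be computed on $\{z\ne0\}$. Equivalently, they can be computed on the slice $\{z=1\}$, equivariantly for $\Gamma_1=\{\lambda^3=\delta^2\}$.

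On this slice $w=[u+q,v+p]-N(x')$. The triangular change of basis taking $(u,x')$ to $(u+q,x')$ turns the cosection into $(v+p,\,-[Q\,\cdot\,,p])$. Its second entry depends only on $x'$, by the Cauchy--Binet formula again. Thus (MF2) identifies $K$ with the pullback of $\mathbf k\in\MF(W^\perp,-N)$ along the map $(b,l,s)\mapsto x'$. This map is the affine quotient by the reductive group $G_0$, and $\lambda'$ identifies $\Gamma_1/G_0$ with $\Gm$. Hence the pullback is fully faithful. By (MF3), the $K(i)$ with $i\gg0$ generate a copy of $\calA_{X'}$ inside the image of $\calW$.

\emph{Step 2: $\calW$ embeds in $\calA_X$.} On the open set $U=\{e_1\det a\neq0\}\subset Y_-$, we can use $\Gamma$ to set $a=1$ and $e_1=1$. Only the scaling by $\lambda$ remains, and \eqref{eq:w1} becomes
\[
w=\det M-t_3l_1l_2+z(1-e_2)+s_1(l_1-t_1)+s_2(e_2l_2-t_2).
\]
Eliminating the multipliers $z,s_1,s_2$ by (MF2) gives $\MF(U,w)\simeq\MF(W,N)\simeq\calA_X$. By Lemma~\ref{lem:transport} and (MF1), it remains to show that every critical point of $w$ in $Y_-$ lies in $U$.

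At a critical point, \eqref{eq:w1} gives $\det a=e_1e_2$ and $t_i=e_il_i$ for $i=1,2$. Suppose that the point lies in $Y_-\setminus U$. Then $\det a=e_1e_2=0$, and therefore $x\neq0$. We may assume that the second row of $a$ vanishes and, by symmetry, that $e_2=0$. Act by $(\diag(1,\tau^{-1}),1,\tau^{-1},1)$ and let $\tau\to0$. The limit is a critical point with the same $x$ and with $b_2=l_2=s=z=0$. There the derivatives in $b_2$ and $l_2$ give $m_3\times b_1=0$ and $t_3l_1=0$. So all columns of $M$ are multiples of $b_1\ne0$, and $t_2=t_1t_3=0$. Hence $dN$ vanishes at $x$, contradicting the smoothness of $X$.
\end{proof}

\subsection{Lattice theory and the ample cone}

\begin{lemma}\label{lem:nonsyzample}
For very general $X\in\calC_{nonsyz}$, the only ample class of square $6$ on $F$ is $g$.
\end{lemma}

\begin{proof}
We have $\NS(F)=\bZ g\oplus A_2(-2)$, where the second summand is spanned by the $\alpha(T_i-\eta)$. Each of its six vectors $\lambda$ of square $-4$ gives a wall class $g+2\lambda$. An ample class $ag+v$ pairs positively with all six. For the norm $|v|^2=-v^2$, this places $v$ inside a regular hexagon of inradius $3a/2$, so $|v|^2<3a^2$. If the class has square $6$, then $6=6a^2-|v|^2>3a^2$. Thus $a=1$ and $v=0$.
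\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsyz}]
Lemma~\ref{lem:nonsyzfamily} and Propositions~\ref{prop:nonsyzbir} and~\ref{prop:nonsyzFM} give everything except $F\not\cong F'$. An isomorphism $F\cong F'$ would match the Pl\"ucker classes by Lemma~\ref{lem:nonsyzample}. Theorem~\ref{thm:HK}(3) would then give $X\cong X'$.
\end{proof}

\section{Cubics of discriminant $20$}\label{sec:20}

For $\varepsilon\in\{0,1\}$, let $J_\varepsilon$ be the six-dimensional space of $3\times3$ matrices
\[
x=(a,v,S)=\begin{pmatrix}a&v\\ \varepsilon v^T&S\end{pmatrix},
\]
where $a$ is a scalar, $v$ is a row vector and $S$ is a symmetric $2\times2$ matrix. Both spaces are closed under the adjugate $x\mapsto x^\#$. A bilinear form $\beta$ on $J_\varepsilon$ defines cubics $X,X'\subset\bP(J_\varepsilon)$ with equations
\[
f(x)=\beta(x,x^\#),\qquad f'(x)=\beta(x^\#,x).
\]
Transposing $\beta$ exchanges them. Both contain the surface $\Sigma=\{x^\#=0\}$.

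For $\varepsilon=1$, the entries of $x^\#$ generate the ideal of the Veronese surface. Hence $X$ and $X'$ each run over all cubics containing it. We prove:

\begin{theorem}\label{thm:20}
For very general $\beta$ on $J_1$, the cubics $X$ and $X'$ are non-isomorphic very general members of $\calC_{20}$. They satisfy \textup{(\textbf{BE})} and \textup{(\textbf{FM})}, and $F\cong F'$.
\end{theorem}

The case $\varepsilon=0$ will be used in Section~\ref{sec:M1}. There
\begin{equation}\label{eq:adj0}
(a,v,S)^\#=(\det S,\,-vS^\#,\,aS^\#),
\end{equation}
and $\Sigma$ is the union of the plane $\{S=0\}$ and a cubic scroll in $\{a=0\}$. They meet along the line $L=\{a=S=0\}$.

\subsection{Geometry}
In this subsection $\varepsilon$ is arbitrary.

\begin{lemma}\label{lem:Jfamily}
For general $\beta$, the cubics $X$ and $X'$ are smooth and not isomorphic.
\end{lemma}

\begin{proof}
Let $x_0=\diag(1,0,0)$ and $\Pi_0=\{a=v=0\}$, and consider the forms with $\beta(\Pi_0,x_0)=0$. Let $D_x$ be the derivative of $\#$ at $x$. Since $x_0^\#=0$ and $D_{x_0}$ has image $\Pi_0$, these are exactly the forms for which $X'$ is singular at $x_0$. One of them has $f'=a\det S-vS^\#v^T$, the symmetric determinant, because this cubic lies in the ideal of the entries of $x^\#$ and is singular at $x_0$.

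By Lemma~\ref{lem:noniso}, it remains to check that $X$ is smooth for a general such form. By Bertini's theorem we need only consider points of $\Sigma\cup\bP(\Pi_0)$. We have
\[
df_x(y)=\beta(y,x^\#)+\beta(x,D_xy),
\]
and $D_x$ has rank $3$ on $\Sigma$, except that it has rank $2$ on $L$ when $\varepsilon=0$. So singularity at $x$ imposes at least two conditions on $\beta$ if $x$ lies on $L$ or on the conic $\Sigma\cap\bP(\Pi_0)$, and three at the other points of $\Sigma$. At a point of $\bP(\Pi_0)\setminus\Sigma$, the forms with $\beta(\Pi_0,\cdot)=0$ already show that it imposes at least three. In each case the number of conditions exceeds the dimension of the locus.
\end{proof}

\begin{proposition}\label{prop:Jbir}
For general $\beta$, both \textup{(\textbf{BE})} and \textup{(\textbf{BF})} hold.
\end{proposition}

\begin{proof}
Since $x^{\#\#}=(\det x)x$, adjugation is an involution of $\{\det\neq0\}\subset\bP(J_\varepsilon)$, and
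\begin{equation}\label{eq:cremona}
f'(x^\#)=(\det x)f(x).
\end{equation}
This proves (\textbf{BE}).

Call a line $\ell\subset\bP(J_\varepsilon)$ \emph{good} if $\det$ has three distinct zeros on it. Such a pencil can be diagonalized, so it lies in a space $\Pi=\{g_1\diag(x_1,x_2,x_3)g_2\}$ with $g_1,g_2\in\SL_3$. Adjugation is the standard quadratic transformation from $\Pi$ to $\Pi'=\{g_2^{-1}\diag(x_1',x_2',x_3')g_1^{-1}\}$. A line in $\bP(\Pi)$ is good exactly when it misses the three coordinate points. It follows that $\Pi'$ is the span of $\ell^\#$ and that $\Pi$ is the span of $\Pi'^\#$. So both lie in $J_\varepsilon$ and depend only on $\ell$.

Suppose $\ell\subset X$, and let $\lambda$ be its equation in $\Pi$. The cubic $f|_\Pi$ vanishes on $\ell$ and at the coordinate points, so $f|_\Pi=\lambda(x)\lambda'(x^\#)$ for a linear form $\lambda'$ on $\Pi'$. By \eqref{eq:cremona},
\[
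f'|_{\Pi'}=\lambda(x'^\#)\lambda'(x').
\]
If $\ell'=\{\lambda'=0\}$ is a good line, then it lies on $X'$, and the same construction applied to $\ell'$ returns $\ell$.

It remains to see that $\ell$ and $\ell'$ are good in general. If a line $\ell$ misses $\Sigma$, then $\beta\mapsto f|_\ell$ maps onto the binary cubics. So the pairs $(\beta,\ell)$ with $\ell\subset X\setminus\Sigma$ form a vector bundle over an open subset of $\Gr(2,6)$. This irreducible variety dominates the space of forms. The pairs with $\ell$ and $\ell'$ good form an open subset of it. That subset is nonempty, since we can prescribe $\beta|_{\Pi\times\Pi'}=\lambda\otimes\lambda'$. The same holds for $X'$, which proves (\textbf{BF}).
\end{proof}

\subsection{Kuznetsov components}

\begin{proposition}\label{prop:20FM}
If $\varepsilon=1$ and $X,X'$ are smooth, then $\calA_X\simeq\calA_{X'}$.
\end{proposition}

\begin{proof}
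The graph of $\#$ is the variety of complete conics, and each of its projections to $\bP^5$ is the blowup of the Veronese surface $V$. Let $H,H'$ be the hyperplane classes and $x,x'$ the tautological matrices. The exceptional divisors $E=2H-H'$ and $E'=2H'-H$ have equations $e,e'$ satisfying
\[
x^\#=ex',\qquad x'^\#=e'x,\qquad xx'=x'x=ee'\cdot\mathrm{Id}.
\]
Thus $f(x)=e\,\beta(x,x')$ and $f'(x')=e'\beta(x,x')$. So $\widetilde X=\{\beta(x,x')=0\}$ is both $\Bl_VX$ and $\Bl_VX'$, and its canonical class is $-H-H'$.

We now work on $\widetilde X$. Let $\calO_E(k)$ be the pullback of $\calO(k)$ from $V\cong\bP^2$, so that $\calO(H)|_E=\calO_E(2)$. The blowup formula gives
\[
D^b(\widetilde X)=\langle\calA_X,\calO,\calO(H),\calO(2H),\calO_E(2),\calO_E(3),\calO_E(4)\rangle.
\]
The objects $\calO_E(2)$ and $\calO_E(3)$ are completely orthogonal to $\calO(2H)$, so we can move them past it. Mutating them to the left through $\calO(H)$ gives, up to shift, $\calO(H-E)=\calO(H'-H)$ and
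\[
\calU=\ker\big(\calO(H)^{\oplus3}\to\calO_E(3)\big)=\{u\in\calO(H)^{\oplus3}:xu|_E=0\}.
\]
Mutating $\calO_E(4)$ through $\calO(2H)$ gives $\calO(2H-E)=\calO(H')$. Finally, move $\calO(2H)$ to the far left by the Serre functor, and mutate $\calA_X$ to the left through it. The result is
\[
D^b(\widetilde X)=\langle\calA,\ \calO(H-H'),\ \calO,\ \calO(H'-H),\ \calU,\ \calO(H),\ \calO(H')\rangle,\qquad\calA\simeq\calA_X.
\]
Starting from $X'$ gives the same five line bundles and the analogous bundle $\calU'$. The maps $u\mapsto xu/e$ and $u'\mapsto x'u'/e'$ are inverse isomorphisms between $\calU$ and $\calU'$. So $\calA_X$ and $\calA_{X'}$ are both equivalent to the right orthogonal of the same six bundles.
\end{proof}

\subsection{Lattice theory and the ample cone}

\begin{lemma}\label{lem:20ample}
Let $X\in\calC_{20}$ be very general. If $F'$ is birational to $F$, then $F'\cong F$.
\end{lemma}

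\begin{proof}
The classes $v=\alpha(V)$ and $\rho=2v-g$ form an orthogonal basis of $\NS(F)$, with $v^2=4$ and $\rho^2=-10$. Reducing modulo $5$ shows that no class has square $-2$. The classes of square $-10$ are the $b\rho+5cv$ with $b^2-10c^2=1$. This Pell equation has fundamental solution $(19,6)$. So these classes are the $\pm\varphi^n\rho$, where
\[
\varphi(v)=19v+12\rho,\qquad\varphi(\rho)=30v+19\rho.
\]
The isometry $\varphi$ preserves the positive cone and acts by $-1$ on the discriminant group $\langle v/4,\rho/10\rangle$. Hence it extends, by $-1$ on the transcendental lattice, to a Hodge isometry of $H^2(F,\bZ)$. Since $\rho$ has divisibility $2$, the walls are exactly the $(\varphi^n\rho)^\perp$. So the powers of $\varphi$ permute the chambers transitively.

A birational map induces a Hodge isometry $H^2(F',\bZ)\to H^2(F,\bZ)$ taking the ample cone of $F'$ to a chamber. Compose it with a suitable power of $\varphi$, and apply Theorem~\ref{thm:HK}(2).
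\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:20}]
Combine Lemma~\ref{lem:Jfamily}, Propositions~\ref{prop:Jbir} and~\ref{prop:20FM}, and Lemma~\ref{lem:20ample}.
\end{proof}

\section{Cubics containing a plane and a cubic scroll}\label{sec:M1}

We keep the notation of Section~\ref{sec:20} and take $\varepsilon=0$. We prove:

\begin{theorem}\label{thm:M1}
For very general $\beta$ on $J_0$, the cubics $X$ and $X'$ are non-isomorphic very general members of $\calC_{M_1}$. They satisfy \textup{(\textbf{BE})}, \textup{(\textbf{FM})} and \textup{(\textbf{BF})}, and $F\not\cong F'$.
\end{theorem}

\subsection{Geometry}

\begin{lemma}\label{lem:M1form}
A very general $X\in\calC_{M_1}$ contains exactly one plane, and is defined by a form $\beta$ on $J_0$. Conversely, every smooth cubic defined by such a form lies in $\calC_{M_1}$.
\end{lemma}

\begin{proof}
A class of degree $1$ in $A(X)$ has the form $\eta/3+k(P-\eta/3)+n(T-\eta)$ with $k\equiv1\bmod3$. Its square is $1/3+8k^2/3+4n^2$, which equals $3$ only for the class of $P$. Distinct planes have intersection number $0$ or $\pm1$, so $P$ is the only plane.

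Let $\{a=0\}$ be the span of $T$. The equation of $X$ can be written as $f=\det M+aQ$, where $M$ is a $3\times3$ matrix of linear forms, and $T$ is cut out by $a$ and the minors of the first two rows. By B\'ezout's theorem $P\not\subset\{a=0\}$, so $L=P\cap\{a=0\}$ is a line. If $M$ had rank at most $1$ at a point of $L$, the tangent hyperplane to $X$ there would be $\{a=0\}$, which does not contain $P$. Hence the cokernel of $M\colon\calO_L(-1)^{\oplus3}\to\calO_L^{\oplus3}$ is a line bundle. The image of the third basis vector vanishes exactly on the reduced point $L\cap T$, so this bundle is $\calO_L(1)$.

After row operations, the quotient map is $(0,y_1,y_2)$ for coordinates $y_i$ on $L$. Along $L$, the last two entries of each column of $M$ are then a constant multiple of $(y_2,-y_1)$. After column operations,
\[
M=\begin{pmatrix}*&v\\ *&S\end{pmatrix},
\]
where the $2\times2$ block $S$ vanishes on $L$. Since $M$ has rank $2$ there, $v$ has no zero on $L$. Adding multiples of $a$ to $M$, we may assume that $S$ vanishes on $P$.

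The four entries of $S$ now satisfy a linear relation $\tr(CS)=0$. If $C$ had rank $1$, row and column operations would make an entry of $S$ zero. The column of $M$ containing it would then vanish on a plane in $X\cap\{a=0\}$, which is impossible. So $C$ is invertible, and it is unique up to scalar because every pencil of matrices has a singular member. A column operation therefore makes $S$ symmetric, and $(a,v,S)$ are coordinates on $\bP^5$. Expanding along the first column shows that $\det M\in(\det S,vS^\#)$. Since $f$ vanishes on $P$, we also have $Q\in(S)$. By \eqref{eq:adj0}, $f=\beta(x,x^\#)$ for some $\beta$.

Conversely, the smooth cubics of this form vary in a connected family. The saturation of the lattice spanned by $\eta$ and the two components of $\Sigma$ has rank $3$ and is constant in this family. For the cubic just considered, it is all of $A(X)$.
\end{proof}

\subsection{Kuznetsov components}

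\begin{proposition}\label{prop:M1FM}
For very general $\beta$ on $J_0$, we have $\calA_X\simeq\calA_{X'}$.
\end{proposition}

\begin{proof}
Projection from $P=\{S=0\}$ makes $\Bl_PX$ a quadric surface bundle over $\bP^2$. Since $P$ is the only plane in $X$, the discriminant sextic is smooth \cite[\S1, Lemme 2]{Voi}. By \cite[Theorem 4.3]{Kuz}, $\calA_X\simeq D^b(Z,\theta)$, where $Z$ is the double plane branched along the sextic and $\theta$ is the Brauer class of the even Clifford algebra. The surface $Z$ is the normalization of $\bP^2$ in the center of the generic even Clifford algebra, and $\mathrm{Br}(Z)$ injects into $\mathrm{Br}(\bC(Z))$. So $(Z,\theta)$ depends only on the generic quadric. The same applies to $X'$.

By \eqref{eq:adj0}, the quadric of $X$ over $[S]$ and the quadric of $X'$ over $[S^\#]$ are
\begin{align*}
q(a,v,e)&=\beta\big((a,v,eS),\ (e\det S,-vS^\#,aS^\#)\big),\\
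q'(a',v',e')&=\beta\big((e'\det S,-v'S,a'S),\ (a',v',e'S^\#)\big).
\end{align*}
Hence
\[
q'(e\det S,\,-vS^\#,\,a)=\det S\cdot q(a,v,e).
\]
So the generic quadrics are isomorphic over the linear automorphism $S\mapsto S^\#$ of $\bP^2$.
\end{proof}

\subsection{Lattice theory and the ample cone}

\begin{lemma}\label{lem:M1ample}
For very general $X\in\calC_{M_1}$, the only ample class of square $6$ on $F$ is $g$.
\end{lemma}

\begin{proof}
Put $p=\alpha(P)$ and $\lambda=\alpha(T-\eta)$. Then $g\cdot p=2$, $p^2=-2$, $\lambda^2=-4$, and $\lambda$ is orthogonal to $g$ and $p$. An ample class $h=ag+bp+c\lambda$ pairs positively with the wall classes $p$, $g-2p$ and $g\pm2\lambda$, because $g$ does. In terms of $u=a-b$ and $v=a+3b$, this says that $u,v\ge1$ and $4|c|<2u+v$. If $h^2=6$, then
\[
24=2(5u+v)(u+v)-16c^2>6u^2+8uv+v^2.
\]
This forces $u=v=1$ and then $c=0$, so $h=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M1}]
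By Lemma~\ref{lem:M1form}, both $X$ and $X'$ dominate $\calC_{M_1}$. Lemma~\ref{lem:Jfamily} gives $X\not\cong X'$, Proposition~\ref{prop:Jbir} gives (\textbf{BE}) and (\textbf{BF}), and Proposition~\ref{prop:M1FM} gives (\textbf{FM}). Finally, $F\not\cong F'$ by Lemma~\ref{lem:M1ample} and Theorem~\ref{thm:HK}(3).
\end{proof}

Theorems~\ref{thm:nonsyz}, \ref{thm:20} and~\ref{thm:M1} together prove Theorem~\ref{thm:main}.

\end{document}
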